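\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\er}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}

\title[Sharp constants for log-concave vectors]{Sharp third moment and quadratic
Poincar\'e constants of log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log-concave vectors, third moments, cumulants, Poincar\'e inequality,
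self-concordant barriers.}
\subjclass[2020]{60E15, 52A23, 90C51}

\begin{document}

\begin{abstract}
We show that the supremum of Eldan's third moment parameter over all isotropic
log-concave vectors equals $2\sqrt2$. Thus Letwin's upper bound is sharp, and products
of exponential variables, which give the value $2$, are not extremal. As a consequence,
$2$ is the least factor that makes all entropic and all universal barriers strongly
self-concordant. We also prove that the optimal dimension-free Poincar\'e constant for
polynomials of degree at most two is $3$, and that for directional cumulants of high
order the extremal value exceeds that of exponential products by an exponentially large
factor.
\end{abstract}

\maketitle

\section{Introduction and main result}

The Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS} asks for a dimension-free
Poincar\'e inequality for isotropic log-concave vectors. Eldan \cite{El} related it to
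the quantities
\[
 \kappa(X):=\sup_{|\theta|=1}\bigl|\Ex\langle X,\theta\rangle X\otimes X\bigr|,
 \qquad \kappa_n:=\sup_X\kappa(X),
\]
where $|\cdot|$ is the Hilbert--Schmidt norm and $X$ runs over isotropic log-concave
vectors in $\er^n$. The parameter $\kappa_n$ measures how fast the covariance moves under
stochastic localisation, and Eldan bounded the Poincar\'e constant by
$C\kappa_n^2\log n$. Letwin \cite{Le} proved the conjecture for quadratic forms, which
gives $\kappa_n\le2\sqrt2$. The boundedness of $\kappa_n$ is an ingredient of the optimal
$MM^*$ estimate of Bizeul \cite{Bi}. The full conjecture has since been proved in
\cite{BKL,SZ,BK}, and a short proof is given in \cite{Mi}.

The optimal constants are known for some of these inequalities. Chen and Klartag
\cite{CK} showed that $\Var|X|^2\le8n$, with equality when the coordinates of $X$ are
independent centred exponential variables. The same vector gives equality in Letwin's
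inequality for diagonal quadratic forms. It also maximises the \emph{average} of
$|\Ex\langle X,\theta\rangle X\otimes X|^2$ over the sphere, see \cite{CK}. However, it
has only $\kappa(X)=2$. To our knowledge, $\sup_n\kappa_n$ was only known to lie between
$2$ and $2\sqrt2$. In this article we find its value, together with several related
constants.

Let us fix the terminology. A random vector in a Euclidean space is log-concave if it has
a density $e^{-V}$, where $V$ is convex with values in $(-\infty,\infty]$. It is
$\eps$-strongly log-concave if $V(x)-\eps|x|^2/2$ is convex, and strongly log-concave if
this holds for some $\eps>0$. It is isotropic if $\Ex X=0$ and $\Cov X=\Id$. For a
non-isotropic $X$, by $\kappa(X)$ we mean the value of $\kappa$ at an isotropic affine
image of $X$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\[
 8-Cn^{-1/3}\le\kappa_n^2\le8 .
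\]
In particular $\lim_{n\to\infty}\kappa_n=2\sqrt2$.
\end{theorem}

\begin{remark}
The upper bound is Letwin's, and the lower bound is the new part. No single vector has
$\kappa(X)=2\sqrt2$, see Section~\ref{sec:main}. We do not know whether the exponent $1/3$
is optimal.
\end{remark}

Theorem~\ref{thm:main} has a consequence in convex optimisation. Following Laddha, Lee
and Vempala \cite{LLV}, call a function $F$ with positive definite Hessian $H$ strongly
self-concordant if, for all $x$ in its domain and all $h$,
\begin{equation}\label{eq:ssc}
 \bigl|H(x)^{-1/2}\,\partial_hH(x)\,H(x)^{-1/2}\bigr|\le2\langle H(x)h,h\rangle^{1/2}.
\end{equation}
Two classical barriers are defined on the interior of any convex body $K$. The entropic
barrier \cite{BE} is the Legendre transform of
$\theta\mapsto\log\int_Ke^{\langle\theta,x\rangle}dx$, and the universal barrier \cite{NN}
is $x\mapsto\log\vol((K-x)^\circ)$. It was shown in \cite{LLV} that both satisfy
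\eqref{eq:ssc} up to a factor controlled by the KLS constant. We obtain the exact
normalisation.

\begin{corollary}\label{cor:barrier}
Let $\lambda>0$. The entropic barrier multiplied by $\lambda$ is strongly self-concordant
for all convex bodies in all dimensions if and only if $\lambda\ge2$. The same is true for
the universal barrier.
\end{corollary}

We turn to Poincar\'e inequalities. Let $\F_d$ be the class of polynomials of degree at
most $d$, and let $\F_\infty$ consist of smooth functions all of whose derivatives grow at
most polynomially. For $2\le d\le\infty$ put
\[
 P_d:=\sup\frac{\Var f(X)}{\Ex|\nabla f(X)|^2},\qquad
 R_d:=\sup\Bigl\{\frac{\Var f(X)}{\Ex|\nabla f(X)|^2}:\ \Ex\nabla f(X)=0\Bigr\}.
\]
Both suprema are over all dimensions, all isotropic log-concave $X$, and all non-constant
$f\in\F_d$. Thus $P_\infty$ is the optimal constant in the KLS inequality.

\begin{theorem}\label{thm:poincare}
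For every $2\le d\le\infty$ we have $P_d=1+R_d$. Moreover,
\[
 P_2=3\qquad\text{and}\qquad P_d\ge3+2\cos(\pi/d)\quad\text{for }2\le d<\infty .
\]
\end{theorem}

\begin{remark}
Letting $d\to\infty$ gives $P_\infty\ge5$. This bound is due to Bizeul. It is reported,
without a construction, by Milman \cite{Mi}, who states a conjecture implying
$P_\infty=5$. We do not settle that conjecture. Theorem~\ref{thm:poincare} shows that the
equality $P_\infty=5$ is equivalent to the Poincar\'e inequality with constant $4$ for
functions with centred gradient.
\end{remark}

Theorem~\ref{thm:main} also has a counterpart for cumulants of every order. Let
$\Lambda_X(\theta)=\log\Ex e^{\langle\theta,X\rangle}$. The cumulant tensors and the Appell
tensors of $X$ are
\[
 \Cum_d^X:=D^d\Lambda_X(0),\qquad
 A_d^X(x):=D_\theta^d\,e^{\langle\theta,x\rangle-\Lambda_X(\theta)}\big|_{\theta=0}.
\]
Define
\[
 K_d:=\sup\bigl|\Cum^X_{d+1}(\theta,\cdot,\ldots,\cdot)\bigr|^2,\qquad
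 V_d:=\sup\Ex\langle M,A_d^X(X)\rangle^2,
\]
where $X$ is isotropic and log-concave in any dimension, $|\theta|=1$, and $M$ is a
symmetric $d$-tensor with $|M|=1$. Note that $K_2=\sup_n\kappa_n^2$. An estimate of the
form $K_d\le C^d(d!)^2$ is a central step in the proof of the KLS conjecture in \cite{BKL}.
Products of exponential variables give exactly the value $(d!)^2$. It turns out that the
factor $C^d$ is necessary.

\begin{theorem}\label{thm:cumulants}
For every integer $d\ge2$ we have $K_d=V_d$, and
\[
 \binom{2d-2}{d-1}\le\frac{K_d}{(d!)^2}\le R_2R_3\cdots R_d .
\]
\end{theorem}

If $P_\infty=5$, then the two bounds differ by a factor of at most $C\sqrt d$. Theorems
\ref{thm:poincare} and \ref{thm:cumulants} are consequences of the next proposition. It
says that any function with centred gradient may be turned into a coordinate of an
isotropic log-concave vector, with no loss in the constants. For vectors
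$X_1,\ldots,X_N\in\er^k$ we write
\begin{equation}\label{eq:Z}
 \bar X=\frac1N\sum_{i=1}^NX_i,\qquad Z_i=X_i-\bar X,\qquad Z=(Z_1,\ldots,Z_N).
\end{equation}
The vector $Z$ belongs to the Euclidean space $H_N:=\{z\in(\er^k)^N:\sum_iz_i=0\}$.

\begin{proposition}\label{prop:main}
Let $X_1,X_2,\ldots$ be independent copies of an isotropic strongly log-concave vector $X$
in $\er^k$. Let $f\in\F_\infty$ satisfy $\Ex f(X)=0$, $\Ex f(X)^2=1$ and
$\Ex\nabla f(X)=0$, and let $\delta>0$. Then for every sufficiently large $N$ there is a
random variable $T$ such that $(Z,T)$ is isotropic and log-concave in $H_N\times\er$, and
\[
 \Bigl\|T-\frac1{\sqrt N}\sum_{i=1}^Nf(X_i)\Bigr\|_2\le\delta .
\]
\end{proposition}

The idea of adjoining a noisy normalised sum over independent copies as a new coordinate
is the suspension of Bizeul, Klartag and Lehec \cite{BKL}. By itself it is lossy. The new
coordinate is correlated with the old ones, and passing to the isotropic position erases
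the linear regression of $f$. For the square of a centred exponential variable this
regression carries one half of the variance, so one gets back $\kappa=2$. Our main point is
to subtract the sample mean first. This removes all the correlations, and when
$\Ex\nabla f(X)=0$ it does not change the asymptotic variance of the sum.

Section~\ref{sec:prelim} collects known facts. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main} by an explicit example. In Section~\ref{sec:higher} we prove
Proposition~\ref{prop:main} and deduce Theorems \ref{thm:poincare} and
\ref{thm:cumulants}. Section~\ref{sec:bodies} deals with convex bodies and
Corollary~\ref{cor:barrier}.

{\bf Notation.} The letter $C$ stands for universal constants, which may change from line
to line. We use $|\cdot|$ for the Euclidean norm of vectors and the Hilbert--Schmidt norm
of matrices and tensors. For a random variable or vector $\xi$ we write
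$\|\xi\|_r=(\Ex|\xi|^r)^{1/r}$. The symbol $\preceq$ denotes the usual order on symmetric
matrices.

\section{Preliminaries}\label{sec:prelim}

Log-concave vectors have exponentially decaying tails. By Pr\'ekopa's theorem \cite{Pr},
marginals of log-concave functions are log-concave. We also need a standard approximation
(cf.\ \cite[Appendix B]{Mi}). Given an isotropic log-concave $X$, convolve its density with
a Gaussian of covariance $j^{-1}\Id$, multiply by $e^{-|x|^2/(2j)}$, normalise, and pass to
the isotropic position. The resulting vectors $X^{(j)}$ have smooth densities $e^{-V_j}$ with
$a_j\Id\preceq D^2V_j\preceq b_j\Id$ for some $a_j,b_j>0$. By dominated convergence,
\begin{equation}\label{eq:approx}
 \Ex\psi(X^{(j)})\to\Ex\psi(X)\quad\text{for every continuous $\psi$ of polynomial growth.}
\end{equation}

The sharp upper bounds in Theorems \ref{thm:main} and \ref{thm:poincare} rest on the
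following inequality. The case $M=\Id$ is the theorem of Chen and Klartag \cite{CK}.

\begin{theorem}[Letwin \cite{Le}]\label{thm:letwin}
If $X$ is isotropic and log-concave and $M$ is a symmetric matrix, then
$\Var\langle MX,X\rangle\le8|M|^2$.
\end{theorem}

Since the value of the constant is essential here, we include a proof by the moment map
method of \cite{CK,Le}. No novelty is claimed for it.

\begin{proof}
By \eqref{eq:approx} we may assume that $X$ has a smooth density $e^{-V}$ with
$a\Id\preceq D^2V\preceq b\Id$, $a>0$. We use the following facts from
\cite[Section 2, Lemma 3, Remark 4 and (9)]{Mi}. There is a smooth convex $\varphi$ on
$\er^n$ such that $\nabla\varphi$ pushes the probability measure $\nu=e^{-\varphi}dz$ to the
law of $X$. In this proof $\Ex$ is the integral with respect to $\nu$. The matrix
$\tau=D^2\varphi$ satisfies $b^{-1}\Id\preceq\tau\preceq a^{-1}\Id$ and $\Ex\tau=\Id$. Put
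\[
 Lh=-e^{\varphi}\operatorname{div}(e^{-\varphi}\tau^{-1}\nabla h),\qquad
 \Gamma(h)=\langle\tau^{-1}\nabla h,\nabla h\rangle,\qquad\En(h)=\Ex\Gamma(h).
\]
On matrix fields $L$ acts entrywise, and $\Gamma$ is summed over the entries. Then
$\Var h\le\En(h)$ for $h\in W^{1,2}(\nu)$, the set $L(C_c^\infty)$ is dense in the centred
part of $L^2(\nu)$, and
\begin{gather}
 \Ex\bigl|\tau^{-1/2}(D^2h)\tau^{-1/2}\bigr|^2\le\Ex(Lh)^2\quad\text{for }h\in C_c^\infty,
 \label{eq:bochner}\\
 L\tau\preceq\tau-Q,\quad\text{where }
 Q_{kl}=\tr(\tau^{-1}\partial_k\tau\,\tau^{-1}\partial_l\tau).\label{eq:Ltau}
\end{gather}

Fix a positive definite $B$ and let $F=B^{1/2}\tau B^{1/2}$. At a given point choose linear
coordinates in which $B=\Id$ and $\tau=\operatorname{diag}(\lambda_i)$. By the symmetry of
the third derivatives $\varphi_{ijk}$,
\[
 \tr(B\tau BQ)-\Gamma(F)=\sum_{i,j,k}\varphi_{ijk}^2\,
 \frac{\lambda_i^2+\lambda_j^2+\lambda_k^2-\lambda_i\lambda_j-\lambda_j\lambda_k-\lambda_k\lambda_i}
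 {3\lambda_i\lambda_j\lambda_k}\ge0 .
\]
Hence \eqref{eq:Ltau} gives
$\frac12L|F|^2=\tr(B\tau B\,L\tau)-\Gamma(F)\le|F|^2-2\Gamma(F)$. We integrate this against
$\chi_r^2$, where $\chi_r(z)=\chi(z/r)$ and $0\le\chi\le1$ is a smooth compactly supported
function equal to $1$ near the origin. We get
\[
 2\Ex\chi_r^2\Gamma(F)\le\Ex|F|^2
 +2\sup|F|\,\bigl(\Ex\chi_r^2\Gamma(F)\bigr)^{1/2}\En(\chi_r)^{1/2}.
\]
As $F$ is bounded and $\En(\chi_r)\to0$, it follows that $2\En(F)\le\Ex|F|^2$. On the other
hand $\Ex F=B$, so $\Ex|F|^2-|B|^2\le\En(F)$. Thus $\Ex\tr(B\tau B\tau)\le2|B|^2$, and by
continuity this holds for all $B\succeq0$. For $B=(M^2)^{1/2}$, a computation in an
eigenbasis of $M$ shows that $\tr(M\tau M\tau)\le\tr(B\tau B\tau)$. Therefore
$\Ex|\tau^{1/2}M\tau^{1/2}|^2\le2|M|^2$.

Finally, let $q=\langle M\nabla\varphi,\nabla\varphi\rangle$ and $h\in C_c^\infty$. Two
integrations by parts, the Cauchy--Schwarz inequality and \eqref{eq:bochner} yield
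\[
 \Ex\,qLh=2\Ex\langle M\nabla\varphi,\nabla h\rangle=2\Ex\tr(MD^2h)
 \le2\sqrt2\,|M|\,\|Lh\|_2 .
\]
The assertion follows by taking the supremum over $h$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need two lemmas about the centred sample $Z$ defined in \eqref{eq:Z}. We call a function
on $H_N$ symmetric if it is invariant under permutations of $z_1,\ldots,z_N$.

\begin{lemma}\label{lem:centre}
Let $N\ge2$, and let $X_1,\ldots,X_N$ be i.i.d.\ $\eps$-strongly log-concave vectors in
$\er^k$ with covariance $\sigma^2\Id$. Then:
\begin{enumerate}
\item[(i)] $Z$ has a density $e^{-W(z)-\eps|z|^2/2}$ on $H_N$, with $W$ convex;
\item[(ii)] $\Ex Z=0$ and $\Cov Z=\sigma^2\Id$ on $H_N$;
\item[(iii)] $\Ex\,G(Z)Z=0$ for every symmetric $G$ with $\Ex G(Z)^2<\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:var}
Let $k=1$, $0<\eps\le1$, $N\ge2$, and let $X_1,\ldots,X_N$ be independent, with density
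proportional to $e^{-x-\eps x^2/2}$ on $(0,\infty)$. Then $\sigma^2:=\Var X_1$ satisfies
$|\sigma^2-1|\le C\eps$, and
\[
 \Bigl|\frac{\Var|Z|^2}{\sigma^4(N-1)}-8\Bigr|\le C\Bigl(\eps+\frac1N\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be isotropic and log-concave, $|\theta|=1$, and
$M=\Ex\langle X,\theta\rangle X\otimes X$. By Theorem~\ref{thm:letwin},
\[
 |M|^2=\Cov\bigl(\langle X,\theta\rangle,\langle MX,X\rangle\bigr)\le2\sqrt2\,|M|,
\]
which is the upper bound. If $|M|=2\sqrt2$, then $\langle MX,X\rangle$ is almost surely an
affine function of $X$. This is impossible, because $M\ne0$ and $X$ has a density.

For the lower bound we may assume that $n$ is large. Take $N=n$, $\eps=n^{-1/3}$, and
$X_1,\ldots,X_n$ as in Lemma~\ref{lem:var}. Let $\xi$ be an independent standard exponential
variable, and put
\[
 S=|Z|^2,\qquad T=\frac\eps2S+\xi .
\]
By Lemma~\ref{lem:centre}(i), the density of $(Z,T)$ on the $n$-dimensional space
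$H_n\times\er$ is
\[
 e^{-W(z)-\eps|z|^2/2}\,e^{-(t-\eps|z|^2/2)}\,\mathbf 1_{\{t\ge\eps|z|^2/2\}}
 =e^{-W(z)-t}\,\mathbf 1_{\{t\ge\eps|z|^2/2\}},
\]
and this function is log-concave. By Lemma~\ref{lem:centre}(ii) and (iii), the vector
\[
 Y=\Bigl(\frac Z\sigma,\ \frac{T-\Ex T}{\sqrt{\Var T}}\Bigr)
\]
is isotropic. Let $\theta$ be the unit vector of the last coordinate. The block of the
matrix $\Ex\langle Y,\theta\rangle Y\otimes Y$ corresponding to $H_n$ has size $n-1$ and trace
\[
 \frac{\Cov(T,S)}{\sigma^2\sqrt{\Var T}}
 =\frac{(\eps/2)\Var S}{\sigma^2\sqrt{1+\eps^2\Var S/4}} .
\]
The squared Hilbert--Schmidt norm of this block is at least its squared trace divided by
$n-1$. Hence, by Lemma~\ref{lem:var},
\[
 \kappa(Y)^2\ge\frac{\Var S}{\sigma^4(n-1)}\Bigl(1+\frac4{\eps^2\Var S}\Bigr)^{-1}
 \ge8-C\Bigl(\eps+\frac1n+\frac1{\eps^2n}\Bigr)\ge8-Cn^{-1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:centre}]
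The vector $Z$ is the orthogonal projection of $(X_1,\ldots,X_N)$ onto $H_N$, and $H_N^\perp$
consists of the vectors $(v,\ldots,v)$. This gives (ii). The density of $(X_1,\ldots,X_N)$
is $e^{-U(x)-\eps|x|^2/2}$ with $U$ convex, so the density of $Z$ is
\[
 e^{-\eps|z|^2/2}\int_{H_N^\perp}e^{-U(z+s)-\eps|s|^2/2}\,ds .
\]
Pr\'ekopa's theorem implies (i). Finally, the law of $Z$ is invariant under permutations.
Thus $\Ex\,G(Z)Z$ is of the form $(v,\ldots,v)$. It also lies in $H_N$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Since $0\le1-e^{-\eps x^2/2}\le\eps x^2/2$, each of the first four moments of $X_1$ differs by
at most $C\eps$ from that of the standard exponential law. The latter has variance $1$ and
fourth central moment $9$. Hence $|\sigma^2-1|\le C\eps$, and
$\beta:=\Ex(X_1-\Ex X_1)^4/\sigma^4$ satisfies $|\beta-9|\le C\eps$.

Put $Y_i=(X_i-\Ex X_i)/\sigma$. Then
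\[
 \frac{|Z|^2}{\sigma^2}=\frac{N-1}N\sum_iY_i^2-\frac2N\sum_{i<j}Y_iY_j,
\]
and all the summands on the right are uncorrelated. Therefore
\[
 \frac{\Var|Z|^2}{\sigma^4(N-1)}=\frac{N-1}N(\beta-1)+\frac2N .\qedhere
\]
\end{proof}

\section{Poincar\'e constants and cumulants of higher order}\label{sec:higher}

Let $X_1,X_2,\ldots$ be independent copies of an isotropic log-concave vector $X$ in $\er^k$.
For $f\in\F_\infty$ we write
\[
 f^\circ(x):=f(x)-\Ex f(X)-\langle\Ex\nabla f(X),x\rangle .
\]
The next lemma describes the effect of subtracting the sample mean. In its proof the
constants implicit in $O(\cdot)$ may depend on $X$ and $f$, but not on $N$.

\begin{lemma}\label{lem:clt}
For every $f\in\F_\infty$,
\[
 \lim_{N\to\infty}\Bigl\|\frac1{\sqrt N}\sum_{i=1}^N\bigl(f(Z_i)-\Ex f(X)\bigr)
 -\frac1{\sqrt N}\sum_{i=1}^Nf^\circ(X_i)\Bigr\|_2=0 .
\]
\end{lemma}

\begin{proof}
As $\sum_iZ_i=0$, the first sum equals $\sum_if^\circ(Z_i)$, so we may assume that
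$f=f^\circ$. By Taylor's formula, for some $m\ge1$,
\[
 f(Z_i)-f(X_i)=-\langle\nabla f(X_i),\bar X\rangle+r_i,\qquad
 |r_i|=O\bigl(|\bar X|^2(1+|X_i|+|\bar X|)^m\bigr).
\]
Both $X_i$ and $\nabla f(X_i)$ are centred and have all moments. Hence
$\|\bar X\|_r=O(N^{-1/2})$ for each fixed $r$, and $\|\sum_i\nabla f(X_i)\|_4=O(N^{1/2})$.
H\"older's inequality gives $\|r_i\|_2=O(1/N)$ and
$\|\sum_i\langle\nabla f(X_i),\bar X\rangle\|_2=O(1)$. So the norm in question is
$O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $X$ be $\eps$-strongly log-concave. Let $\chi$ be a smooth compactly supported function
equal to $1$ near the origin, and let $f_r(x)=\chi(x/r)f(x)$. As $r\to\infty$ we have
$\Ex f_r(X)\to0$ and $\Ex\nabla f_r(X)\to0$, so $f_r^\circ(X)\to f(X)$ in $L^2$. Normalising
$f_r^\circ$ for large $r$, we obtain a function $g\in\F_\infty$ with a bounded Hessian such that
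\[
 g=g^\circ,\qquad\Ex g(X)^2=1,\qquad\|g(X)-f(X)\|_2\le\delta/2 .
\]

Put $G(z)=N^{-1/2}\sum_ig(z_i)$ and $T_0=G(Z)+N^{-1/4}\xi$, where $\xi$ is independent of
everything else and has density $\frac12e^{-|t|}$. By Lemma~\ref{lem:centre}(i), the negative
logarithm of the density of $(Z,T_0)$ equals, up to an additive constant,
\[
 W(z)+\max_{\pm}\Bigl(\frac\eps2|z|^2\pm N^{1/4}\bigl(t-G(z)\bigr)\Bigr).
\]
The Hessian of $N^{1/4}G$ has operator norm at most
$N^{-1/4}\sup_x\|D^2g(x)\|_{\mathrm{op}}$, which is less than $\eps$ for large $N$. Then both
functions under the maximum are convex, and $(Z,T_0)$ is log-concave.

Let $T=(T_0-\Ex T_0)/\sqrt{\Var T_0}$. By Lemma~\ref{lem:centre}(ii) and (iii), $(Z,T)$ is
isotropic. Lemma~\ref{lem:clt} shows that $\|T_0-N^{-1/2}\sum_ig(X_i)\|_2\to0$. In particular
$\Ex T_0\to0$ and $\Var T_0\to1$, so the same convergence holds with $T$ in place of $T_0$. It
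remains to note that, by independence,
\[
 \Bigl\|N^{-1/2}\sum_i(g-f)(X_i)\Bigr\|_2=\|g(X)-f(X)\|_2\le\delta/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Let $f\in\F_d$ and $a=\Ex\nabla f(X)$. Then $f^\circ\in\F_d$ has a centred gradient, and
$\Ex|\nabla f(X)|^2=|a|^2+\Ex|\nabla f^\circ(X)|^2$. By the triangle and the Cauchy--Schwarz
inequalities,
\[
 \sqrt{\Var f(X)}\le|a|+\sqrt{R_d\,\Ex|\nabla f^\circ(X)|^2}
 \le\sqrt{(1+R_d)\,\Ex|\nabla f(X)|^2}.
\]
Thus $P_d\le1+R_d$.

By \eqref{eq:approx}, applied together with the operation $f\mapsto f^\circ$, the supremum
defining $R_d$ may be restricted to strongly log-concave vectors. So let $X$ and $f\in\F_d$
satisfy the assumptions of Proposition~\ref{prop:main}, and put $R=1/\Ex|\nabla f(X)|^2$. Fix
$\delta\in(0,1)$ and take $(Z,T)$ from the proposition. Consider the function
\[
 F(z,t)=t+\frac R{\sqrt N}\sum_{i=1}^Nf(z_i)
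\]
on $H_N\times\er$, which belongs to $\F_d$. Projecting its gradient onto $H_N\times\er$ does
not increase the length, and $Z_1\to X_1$ in every $L^r$, $r<\infty$. Hence
\[
 \Ex|\nabla F(Z,T)|^2\le1+R^2\,\Ex|\nabla f(Z_1)|^2=1+R+o(1)\qquad\text{as }N\to\infty .
\]
By Lemma~\ref{lem:clt}, $F(Z,T)$ is within $\delta+o(1)$ in $L^2$ of
$(1+R)N^{-1/2}\sum_if(X_i)$. Therefore $\sqrt{\Var F(Z,T)}\ge1+R-\delta-o(1)$. Letting
$N\to\infty$ and then $\delta\to0$, we get $P_d\ge1+R$. This proves that $P_d=1+R_d$.

Next we bound $R_d$ from below for finite $d$. Let $\xi$ be a standard exponential variable, so
that $\xi-1$ is isotropic. The Laguerre polynomials $\ell_j$ are orthonormal with respect to the
law of $\xi$, and they satisfy $\ell_0=1$ and $(\ell_j-\ell_{j+1})'=\ell_j$. Put
$s_j=(-1)^j\sin(\pi j/d)$, so that $s_0=s_d=0$, and let
\[
 f=\sum_{j=1}^{d-1}s_j(\ell_j-\ell_{j+1})=\sum_{j=1}^d(s_j-s_{j-1})\ell_j .
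\]
Then $\Ex f'(\xi)=0$ and $\Ex f'(\xi)^2=\sum_js_j^2$. Since
$2s_j-s_{j-1}-s_{j+1}=(2+2\cos(\pi/d))s_j$, summation by parts gives
\[
 \Var f(\xi)=\sum_{j=1}^d(s_j-s_{j-1})^2=\bigl(2+2\cos(\pi/d)\bigr)\sum_js_j^2 .
\]
Hence $R_d\ge2+2\cos(\pi/d)$, and in particular $R_2\ge2$.

Finally, a function in $\F_2$ with centred gradient is of the form $\langle Mx,x\rangle+c$ with
$M$ symmetric, and for it $\Ex|\nabla f(X)|^2=4|M|^2$. Theorem~\ref{thm:letwin} gives $R_2\le2$,
so $P_2=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cumulants}]
We begin with two identities. Differentiating the generating function of the Appell tensors
gives, for $d\ge1$ and symmetric $M$,
\begin{equation}\label{eq:appell}
 \Ex A_d^X(X)=0,\qquad
 \partial_j\langle M,A_d^X(x)\rangle=d\,\langle M_j,A_{d-1}^X(x)\rangle,
\end{equation}
where $M_j=M(e_j,\cdot,\ldots,\cdot)$. Moreover, suppose that a real variable $T$ and a vector
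$U$ have exponential tails. Then
\[
 \partial_s\log\Ex e^{sT+\langle\theta,U\rangle}\big|_{s=0}
 =\Ex\,Te^{\langle\theta,U\rangle-\Lambda_U(\theta)}
\]
for small $\theta$. So the $d$-tensor of joint cumulants of $T$ and $d$ copies of $U$ is
\begin{equation}\label{eq:cum}
 \Cum(T,U,\ldots,U)=\Ex\,TA_d^U(U).
\end{equation}
Taking $U=X$ and $T=\langle\theta,X\rangle$ and using the Cauchy--Schwarz inequality, we get
$K_d\le V_d$.

To prove the opposite inequality, fix $X$ in $\er^k$ and a symmetric tensor $M$ with $|M|=1$.
Let $f=\langle M,A_d^X\rangle$ and $\sigma=\|f(X)\|_2>0$. The number $\sigma^2$ is a polynomial in
the moments of $X$, so by \eqref{eq:approx} we may assume that $X$ is strongly log-concave. Since
$d\ge2$, \eqref{eq:appell} gives $f=f^\circ$. Apply Proposition~\ref{prop:main} to $f/\sigma$.

The vector $(Z,T)$ is isotropic, so $|\Cum(T,Z,\ldots,Z)|^2\le K_d$. We regard this tensor as a
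tensor on $(\er^k)^N$, which does not change its norm. We test it against the block diagonal
tensor with $N$ blocks equal to $M/\sqrt N$, which has norm one. By \eqref{eq:cum} with $U=Z_i$,
\begin{equation}\label{eq:test}
 \sqrt{K_d}\ge\Ex\Bigl[T\,\frac1{\sqrt N}\sum_{i=1}^Nf_N(Z_i)\Bigr],
 \qquad\text{where }f_N:=\langle M,A_d^{Z_1}\rangle .
\end{equation}
The moments of $Z_1$ converge to those of $X$, so the coefficients of the polynomial $f_N-f$,
whose degree is at most $d$, tend to zero. By Lemma~\ref{lem:clt}, for each fixed monomial $p$
the variance of $N^{-1/2}\sum_ip(Z_i)$ is bounded in $N$. As $T$ is centred with variance one,
replacing $f_N$ by $f$ changes the right-hand side of \eqref{eq:test} by $o(1)$. By
Lemma~\ref{lem:clt} again, we may then replace $Z_i$ by $X_i$. It follows that
$\sqrt{K_d}\ge\sigma(1-\delta)-o(1)$, and hence $K_d\ge V_d$.

It remains to estimate $V_d$. For $X=\xi-1$, with $\xi$ standard exponential, the generating
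function is $(1-\theta)e^{\theta\xi}$, so $A_d^X(X)=\xi^d-d\,\xi^{d-1}$. Thus
\[
 V_d\ge(2d)!-2d(2d-1)!+d^2(2d-2)!=(d!)^2\binom{2d-2}{d-1}.
\]
On the other hand, \eqref{eq:appell} and the definition of $R_d$ imply that for $d\ge2$,
\[
 \Ex\langle M,A_d^X(X)\rangle^2\le R_d\,d^2\sum_j\Ex\langle M_j,A_{d-1}^X(X)\rangle^2
 \le R_d\,d^2\,V_{d-1}|M|^2 .
\]
Since $V_1=1$, the upper bound follows by induction.
\end{proof}

\section{The case of convex bodies}\label{sec:bodies}

We use two simple properties of $\kappa$. First, it does not increase when we pass to a marginal.
Indeed, in the isotropic position a marginal is an orthogonal projection, and its third moment
tensor is a restriction of the original one. Second, in a fixed dimension $\kappa(X)$ is a
continuous function of the moments of order at most three, as long as the covariance is
nondegenerate.

\begin{lemma}\label{lem:bodies}
The supremum of $\kappa$ equals $2\sqrt2$ over each of the following classes, all dimensions
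being allowed:
\begin{enumerate}
\item[(i)] uniform distributions on convex bodies;
\item[(ii)] distributions with density proportional to $e^{-\|y\|_L}$, where $\|\cdot\|_L$ is the
gauge of a convex body $L$ containing the origin in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Both suprema are at most $2\sqrt2$ by Theorem~\ref{thm:main}. Let $X$ in $\er^n$ have density
proportional to $e^{-V}$, with $V$ convex, lower semicontinuous, and $\min V=0$. The set
\[
 \{(x,y)\in\er^n\times\er^m:\ |y|\le1-V(x)/m\}
\]
is a convex body. The first marginal of the uniform distribution on it has density proportional
to $(1-V/m)_+^m$. These functions are dominated by $e^{-V}$ and converge to it as $m\to\infty$.
By the two properties above, the supremum in (i) is at least $\kappa(X)$, and
Theorem~\ref{thm:main} gives (i).

Now let $L\subset\er^n$ be a convex body, translated so that it contains the origin in its
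interior, and let $L_m=L\times[-1,1]^m$. Let $U$ be uniform on $L_m$, and let $\gamma$ be an
independent Gamma variable with shape parameter $n+m+1$. Then $\gamma U$ has density proportional
to $e^{-\|y\|_{L_m}}$. As $m\to\infty$, the first $n$ coordinates of $\gamma U/(n+m+1)$ converge,
with all moments, to the uniform distribution on $L$. So (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barrier}]
Let $s(F,x)$ be the least constant that can replace $2$ in \eqref{eq:ssc} at the point $x$. Since
$s(\lambda F,x)=s(F,x)/\sqrt\lambda$, it suffices to show that, for each of the two barriers, the
supremum of $s(F,x)$ over all $K$ and $x$ is $2\sqrt2$.

Let $F$ be the entropic barrier, and let
$\Lambda(\theta)=\log\int_Ke^{\langle\theta,y\rangle}dy$. Write $x=\nabla\Lambda(\theta)$, and let
$X_\theta$ have density proportional to $e^{\langle\theta,y\rangle}$ on $K$. Put
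$\Sigma=D^2\Lambda(\theta)=\Cov X_\theta$ and $Y=\Sigma^{-1/2}(X_\theta-x)$. Then
$H(x)=\Sigma^{-1}$, and the chain rule gives
\[
 H(x)^{-1/2}\,\partial_hH(x)\,H(x)^{-1/2}=-\Ex\langle Y,\Sigma^{-1/2}h\rangle\,Y\otimes Y,
 \qquad|\Sigma^{-1/2}h|^2=\langle H(x)h,h\rangle .
\]
Thus $s(F,x)=\kappa(X_\theta)\le2\sqrt2$. Taking $\theta=0$ and using
Lemma~\ref{lem:bodies}(i), we see that this bound cannot be improved.

For the universal barrier of $K\subset\er^n$ we have
\[
 F(x)=\log\int_{\er^n}e^{\langle x,y\rangle-h_K(y)}\,dy-\log n!,
\]
where $h_K$ is the support function of $K$. So the second and third derivatives of $F$ at $x$ are
the second and third central moments of a log-concave vector $Y_x$ with density proportional to
$e^{\langle x,y\rangle-h_K(y)}$. Hence $s(F,x)=\kappa(Y_x)\le2\sqrt2$. For $K=L^\circ$ and $x=0$
this density is proportional to $e^{-\|y\|_L}$, and Lemma~\ref{lem:bodies}(ii) completes the proof.
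\end{proof}

\end{document}
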